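# Divergent double ergodic averages: smooth distal examples and two sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Shao and Ye, Austin, and Ryzhikov showed that the averages $\frac1N\sum_{n<N}f(T^nx)g(S^nx)$ can diverge when $T$ and $S$ have zero entropy. We show that they can diverge when $T$ and $S$ are both area-preserving $C^\infty$ diffeomorphisms of the two-torus that are strictly ergodic, distal and of rank one. Here $T$ is a skew product over an irrational rotation, and the rotation numbers that occur are exactly the Liouville numbers. For minimal subshifts, we show that the least value of $\limsup p(n)/n$ permitting divergence is $3/2$, where $p$ is the word complexity. We also construct real-analytic, analytically conjugate examples of zero topological entropy.

## 1. Introduction

For invertible measure-preserving transformations $T,S$ of a standard probability space $(X,\mu)$, write
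$$\mathbb A_N(f,g)=\frac1N\sum_{n=0}^{N-1}(f\circ T^n)(g\circ S^n).$$

### Known results

For bounded $f,g$, these averages converge in $L^2$ if $T,S$ generate a nilpotent group [W]. Frantzikinakis and Host [FH] asked whether zero entropy suffices instead. There are three negative answers.

* Huang, Shao and Ye [HSY] use a skew product over a rotation, with a Bernoulli shift in the fibres.
* Austin [A] shows that $T,S$ can be copies of any ergodic Gaussian system, including rigid ones.
* Ryzhikov [R1] uses Gaussian and Poisson suspensions, including mixing ones of zero entropy.

Nonlinear polynomial iterates are treated in [KS, R2]. Austin notes that his examples and those of [HSY] have infinite rank. He asks whether rank can help to control the averages, and which two-step distal transformations can appear.

The earlier papers [LRR, LQW] study the related notion of weak disjointness, which concerns averages of $f(T^nx)g(S^ny)$ for pairs of points $x,y$. They contain structured zero-entropy counterexamples to that property, those in [LQW] being related to the Morse system. No novelty is claimed here for the mere failure of weak disjointness.

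### New results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. An irrational $\alpha$ is *Liouville* if $\liminf_q q^r\|q\alpha\|=0$ for every $r$. For $\varphi\in C^\infty(\mathbb T,\mathbb R)$, define on $\mathbb T^2$
$$T_{\alpha,\varphi}(x,y)=(x+\alpha,\ y+\varphi(x)),\qquad \chi(x,y)=e(y).$$

**Theorem 1.** *Let $\alpha$ be irrational.*

*(i) If $\alpha$ is not Liouville and $T=T_{\alpha,\varphi}$, then $\mathbb A_N(f,g)$ converges a.e. and in $L^2$ for every smooth $\varphi$, every $S$ and all bounded $f,g$.*

*(ii) If $\alpha$ is Liouville and $0<\varepsilon<1/3$, there are $T=T_{\alpha,\varphi}$, an area-preserving homeomorphism $\Phi$ that is $\varepsilon$-close to the identity, and times $N_k\to\infty$ with the following properties.*

* *(a) Both $T$ and $S=\Phi^{-1}T\Phi$ are area-preserving $C^\infty$ diffeomorphisms. Both are strictly ergodic, topologically two-step distal, and of rank one.*
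* *(b) On one set of area greater than $1-\varepsilon$,*
$$|\mathbb A_{N_k}(\chi,\bar\chi)-(-1)^k|<\varepsilon\quad\text{for all }k.$$
*In particular, even the integrals $\int\mathbb A_N(\chi,\bar\chi)$ diverge.*
* *(c) There is a measure-preserving involution $\Psi$ such that, with $\Psi T\Psi$ in place of $S$, the sequence $(-1)^k\mathbb A_{N_k}(\chi,\bar\chi)$ converges a.e. to a function of modulus greater than $1-\varepsilon$.*

*If $\liminf_q q^{-1}\log\|q\alpha\|=-\infty$, then $\varphi$ can be taken real-analytic.*

Taking real parts in (b) gives a counterexample with $f=g=\cos2\pi y$ or with $f=g=\sin 2\pi y$. Thus Theorem 1 contains the main theorem of [HSY]. It answers Austin's question on rank, and it determines the rotations over which a map $T_{\alpha,\varphi}$ can appear. The rank is the least possible. By Lemma 5 below, so are the distal height and the dimension, since a Lebesgue-preserving circle homeomorphism is an isometry.

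For a subshift, let $p(n)$ be the number of its words of length $n$.

**Theorem 2.** *(i) If $T$ is a minimal subshift with $\limsup p(n)/n<3/2$, then $\mathbb A_N(f,g)$ converges a.e. and in $L^2$ for every $S$ and all bounded $f,g$.*

*(ii) The subshift $T$ generated by the words*
$$v_0=0,\quad u_0=1,\qquad v_{k+1}=v_k^{\,k+1}u_k,\quad u_{k+1}=v_k^{\,2k+4}u_k$$
*is strictly ergodic, with $\limsup p(n)/n=3/2$ and $\liminf p(n)/n=1$. It has a measurable conjugate $S=\Phi^{-1}T\Phi$ such that, for every nonconstant real $f\in L^\infty$, the averages $\mathbb A_N(f,f\circ\Phi)$ diverge a.e. and their integrals diverge.*

Without distality, both maps and the conjugacy can be analytic.

**Theorem 3.** *On a compact four-manifold $\mathbb T\times Y$ there are real-analytic volume-preserving diffeomorphisms $T$ and $\Phi$, generating a metabelian group, such that $T$ and $S=\Phi^{-1}T\Phi$ are ergodic and have zero topological entropy. There are times $N_k\to\infty$ such that, for all real $f,g\in C(Y)$,*
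$$\mathbb A_{N_{2k}}(f,g\circ\Phi)\to\int fg,\qquad \mathbb A_{N_{2k+1}}(f,g\circ\Phi)\to\int f\int g\qquad\text{in }L^2.$$

Theorem 2 rests on a general criterion. Let $\mu$ be nonatomic and give $\operatorname{Aut}(\mu)$ the weak topology. Following [GW], call $T$ *whirly* if, for every neighbourhood $\mathcal U$ of the identity and all sets $A,B$ of positive measure, some $T^n\in\mathcal U$ satisfies $\mu(T^nA\cap B)>0$.

**Theorem 4.** *Let $T$ be whirly. For a residual set of $\Phi\in\operatorname{Aut}(\mu)$, the following holds with $S=\Phi^{-1}T\Phi$. For every $j\in\mathbb Z$ there are $N_i\to\infty$ such that*
$$\mathbb A_{N_i}(f,g\circ\Phi)\to\int f\cdot g\circ T^j\,d\mu\quad\text{in }L^1,\ \text{for all }f,g\in L^2.$$
*Hence, for every nonconstant real $f\in L^\infty$, the averages $\mathbb A_N(f,f\circ\Phi)$ diverge a.e. and their integrals diverge.*

Theorem 4 applies to a generic $T\in\operatorname{Aut}(\mu)$, since such a $T$ is whirly [GW].

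Parts (i) of Theorems 1 and 2 follow quickly from known results. The new content is in parts (ii) and in Theorems 3 and 4. To my knowledge, no counterexample consisting of two zero-entropy diffeomorphisms was known, and neither threshold was known.

## 2. The convergence statements

The following lemma is known; see [LRR].

**Lemma 5.** *If bounded eigenfunctions of $T$ span a dense subspace of $L^2$, then $\mathbb A_N(f,g)$ converges a.e. and in $L^2$ for every $S$ and all bounded $f,g$.*

*Proof.* If $f\circ T=\lambda f$, then $\mathbb A_N(f,g)=f\cdot\frac1N\sum_{n<N}\lambda^n g\circ S^n$. This converges a.e. by Birkhoff's theorem for the product of $S$ with a rotation. For general $f$, approximate by finite sums $f'$ of eigenfunctions and use
$$\int\limsup_N|\mathbb A_N(f-f',g)|\,d\mu\le\|g\|_\infty\|f-f'\|_1,$$
which follows from Birkhoff's theorem for $T$. Bounded convergence then gives convergence in $L^2$. ∎

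If $\alpha$ is not Liouville, Fourier series give a smooth $P$ with $\varphi(x)-\int\varphi=P(x+\alpha)-P(x)$. So $T_{\alpha,\varphi}$ is conjugate to a translation, and Theorem 1(i) follows.

Creutz and Pavlov proved that an infinite minimal subshift with $\limsup p(n)/n<3/2$ has discrete spectrum for its unique invariant measure [CP2, Theorem 4.18]. The same is clear for finite minimal subshifts. This gives Theorem 2(i).

## 3. Proof of Theorem 1(ii)

We use approximation by conjugation [AK], with polynomial estimates in the spirit of [FS].

### 3.1. Two lemmas

The first lemma is the source of the divergence. It gives a function whose sign, at most points, is reversed by one of its own almost periods. The almost period depends on the point.

**Lemma 6.** *Let $0<\eta<1$. There are an integer $M\ge2$, an involution $\rho$ of $\mathbb T$ permuting the intervals $[i/M,(i+1)/M)$ by translations, a real trigonometric polynomial $\psi$, and a set $U\subset\mathbb T$ of measure greater than $1-\eta$, such that $\gamma=e(\psi)$ satisfies*
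$$\int_{\mathbb T}|\gamma(u+s)-\gamma(\rho u+s)|\,ds<\eta\quad\text{for all }u\in\mathbb T,\tag{1}$$
$$|\gamma(u)+\gamma(\rho u)|<\eta\quad\text{for all }u\in U.\tag{2}$$

*Proof.* Choose integers $L$ and $d$ with $4/L<\eta/2$ and $(1-2/L)^d<\eta/2$. Put $M=L^d$. Let $u_1,\dots,u_d$ be the first $d$ base-$L$ digits of $u\in[0,1)$, and set
$$\psi_0(u)=\tfrac12\#\{i\le d:u_i=0\},\qquad \gamma_0=e(\psi_0).$$
If one of these digits lies in $\{0,1\}$, let $\rho$ exchange $0$ and $1$ in the first such digit. Otherwise let $\rho u=u$. Then $\rho$ is an involution of the required form, and $\gamma_0(\rho u)=-\gamma_0(u)$ outside a set of measure $(1-2/L)^d$.

The number $t=\rho u-u$ is $0$ or $\pm L^{-i}$ with $i\le d$. If $w_i\notin\{0,L-1\}$, adding $L^{-i}$ to $w$ only changes one nonzero digit into another. Hence
$$\int|\gamma_0(w+t)-\gamma_0(w)|\,dw\le 4/L .$$

Choose a real trigonometric polynomial $\psi$ with $\|e(\psi)-\gamma_0\|_1<\eta^2/8$. Then (1) holds. The set $\{|\gamma-\gamma_0|\ge\eta/2\}$ has measure less than $\eta/4$. Remove from $\mathbb T$ this set, its $\rho$-image, and the fixed points of $\rho$. What remains is a set $U$ satisfying (2). ∎

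The second lemma uses block-slide maps, as in [BK].

**Lemma 7.** *For these $\rho$ and $\eta$, there is an area-preserving $C^\infty$ diffeomorphism $z\mapsto z+V(z)$ of $\mathbb R^2$, with $V=(V^1,V^2)$ periodic under $\mathbb Z^2$, such that*
$$\Omega=\{(u,v)\in\mathbb T^2: u+V^1(u,v)=\rho u \bmod 1\}$$
*has area greater than $1-\eta$.*

*Proof.* The map $\rho$ is a product of transpositions of pairs of intervals $I$, $I-\delta$. For one such pair, and for $J=[0,\frac12)$ or $J=[\frac12,1)$, consider the shears of $\mathbb T^2$
$$A(u,v)=(u,v+\tfrac12 1_I(u)),\qquad B_J(u,v)=(u+\delta1_J(v),v).$$
The map $B_J^{-1}AB_J$ exchanges $(I-\delta)\times J$ and $I\times J^c$ by translations, and fixes all other points. Compose these maps over both choices of $J$ and over all transpositions. The result is a finite composition of shears whose first coordinate is $\rho u$.

In each shear, replace the step function by a smooth periodic real function that agrees with it outside a set of small measure. All shears preserve area. So the composition changes only on a set whose area is at most the sum of these measures. Its lift to $\mathbb R^2$ has the required form. ∎

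### 3.2. Preparations

Put $\kappa=\varepsilon/20$ and $\eta_k=2^{-k}\kappa$ for $k\ge1$. Apply the two lemmas with $\eta=\eta_k$ to obtain $M_k,\rho_k,\psi_k,\gamma_k,U_k,V_k,\Omega_k$. Let $\Lambda_k\ge1$ be a Lipschitz constant for $\gamma_k$. These objects are now fixed.

Choose an infinite set $Q\subset\mathbb N$ along which $q^r\|q\alpha\|\to0$ for every $r$. The numbers $\beta$ with $\|q\beta\|<e^{-q}$ for infinitely many $q\in Q$ form a dense $G_\delta$ set. Choose such a $\beta$ with $1,\alpha,\beta$ rationally independent. After shrinking $Q$, we have
$$q^r(\|q\alpha\|+\|q\beta\|)\to0\quad\text{along }Q,\text{ for every }r.\tag{3}$$
The same holds along $DQ$ for any fixed positive integer $D$. Let $R$ be the translation of $\mathbb T^2$ by $\omega=(\alpha,\beta)$.

Fix a dense sequence $(F_i)$ in $C(\mathbb T^2)$ and a dense sequence $(D_i)$ in the measure algebra. Let $\mathcal O_k$ be the set of area-preserving homeomorphisms $T$ such that:

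* for some $N$ and all $i\le k$, we have $\|\frac1N\sum_{n<N}F_i\circ T^n-\int F_i\|_\infty<1/k$;
* for some Rokhlin tower of $T$, each $D_i$ with $i\le k$ differs from a union of levels by a set of measure less than $1/k$.

Both conditions are open. For the second, suppose the tower has base $B$ and height $h$. For $T'$ near $T$, use the base $B\setminus\bigcup_{0<i<h}T'^{-i}B$.

A map lies in $\bigcap_k\mathcal O_k$ exactly when it is uniquely ergodic and of rank one. It is then minimal, because area has full support. Ergodic transformations with discrete spectrum have rank one [dJ]. Hence every conjugate of $R$ by an area-preserving homeomorphism lies in every $\mathcal O_k$.

Finally, let $\mathcal P$ be the space of triples $(T,S,\Phi)$ of area-preserving maps of $\mathbb T^2$, where $T,S$ are $C^\infty$ diffeomorphisms and $\Phi$ is a homeomorphism. Fix a complete metric on $\mathcal P$ inducing $C^\infty$ convergence of $T^{\pm1},S^{\pm1}$ and uniform convergence of $\Phi^{\pm1}$.

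### 3.3. The induction

Start with $H_0=\Phi_0=\mathrm{id}$, $T_0=S_0=R$ and $q_0=M_0=1$. Let $\mathcal B_0$ be a closed ball about $(T_0,S_0,\Phi_0)$ on which $\Phi^{\pm1}$ are $\kappa$-close to the identity.

Suppose stage $k-1$ has been constructed, together with a closed ball $\mathcal B_{k-1}$ centred at $(T_{k-1},S_{k-1},\Phi_{k-1})$. For $q=q_k\in q_{k-1}M_{k-1}Q$, to be chosen below, define area-preserving diffeomorphisms of $\mathbb T^2$ by
$$h(x,y)=(x,y+\psi_k(qx)),\qquad c(z)=z+q^{-1}V_k(qz),$$
$$H_k=H_{k-1}h,\qquad \Phi_k=H_{k-1}\,c\,H_{k-1}^{-1}\Phi_{k-1},$$
$$T_k=H_kRH_k^{-1},\qquad S_k=\Phi_k^{-1}T_k\Phi_k .$$

**Claim.** As $q\to\infty$, $(T_k,S_k,\Phi_k)\to(T_{k-1},S_{k-1},\Phi_{k-1})$ in $\mathcal P$.

Since $c^{\pm1}\to\mathrm{id}$ uniformly, this holds for the third entry. Put $G=\Phi_{k-1}^{-1}H_{k-1}$, which does not depend on $q$. Then $S_{k-1}=GRG^{-1}$, and
$$T_k=H_{k-1}(hRh^{-1})H_{k-1}^{-1},\qquad S_k=G\,(c^{-1}h)R(c^{-1}h)^{-1}\,G^{-1}.$$
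Let $w$ be the natural lift to $\mathbb R^2$ of either $h$ or $c^{-1}h$. It commutes with translations by $q^{-1}\mathbb Z^2$. The derivatives of $w^{\pm1}$ of any fixed order are bounded by a polynomial in $q$.

Write $\omega=b/q+\delta$, with $b\in\mathbb Z^2$ nearest to $q\omega$. Then
$$w(w^{-1}z+\omega)=z+\omega-\delta+\int_0^1Dw(w^{-1}z+t\delta)\,\delta\,dt .$$
By (3), $|\delta|$ decays faster than every power of $q$. Hence $wRw^{-1}\to R$ in $C^\infty$, and likewise for the inverses. This proves the claim.

Now fix $q_k$ so large that the new triple lies in the interior of $\mathcal B_{k-1}$ and, if $k\ge2$,
$$q_{k-1}/q_k\le\eta_{k-1}/\Lambda_{k-1}.\tag{4}$$
With $P_k(x)=\sum_{j\le k}\psi_j(q_jx)$, we have
$$T_k^n(x,y)=\big(x+n\alpha,\ y+n\beta+P_k(x+n\alpha)-P_k(x)\big).$$
Let $z=(x,y)$ and $z'=(x',y')$. Since $n\alpha$ is equidistributed, the averages of $\chi(T_k^nz)\bar\chi(T_k^nz')$ converge, uniformly in $(z,z')$, to
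$$I_k(z,z')=e(y-y')\,b_1\cdots b_k\,J_k,\tag{5}$$
where
$$b_j=\gamma_j(q_jx')\overline{\gamma_j(q_jx)},\qquad J_k=\int_{\mathbb T}\prod_{j\le k}\gamma_j(q_j(x+s))\,\overline{\gamma_j(q_j(x'+s))}\,ds .$$

We can therefore choose $N_k\ge k$, and then a closed ball $\mathcal B_k\subset\mathcal B_{k-1}$ centred at $(T_k,S_k,\Phi_k)$ with radius less than $2^{-k}$, such that every $(T,S,\Phi)\in\mathcal B_k$ satisfies
$$T\in\mathcal O_k,\qquad \sup_z\operatorname{dist}(\Phi z,\Phi_kz)\le\frac{\eta_k}{q_k\Lambda_k},\tag{6}$$
$$\sup_{z,z'}\Big|\frac1{N_k}\sum_{n<N_k}\chi(T^nz)\bar\chi(T^nz')-I_k(z,z')\Big|<\eta_k.\tag{7}$$
This completes the induction.

Let $(T,S,\Phi)$ be the common point of the balls. Then $S=\Phi^{-1}T\Phi$, and $T=T_{\alpha,\varphi}$ for a smooth $\varphi$. As a circle extension of a rotation, $T$ is two-step distal. By (6), it is strictly ergodic and of rank one. The homeomorphism $\Phi$ transfers these properties to $S$. This proves (a).

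Under the stronger arithmetic hypothesis, choose $Q$ so that $q^{-1}\log\|q\alpha\|\to-\infty$ along it. On the strip $|\operatorname{Im}x|\le k$,
$$|\psi_k(q(x+\alpha))-\psi_k(qx)|\le C_ke^{C_kq}\|q\alpha\|,$$
with $C_k$ independent of $q$. When choosing $q_k$, we may also require this to be less than $2^{-k}$. Then $\varphi$ is entire.

### 3.4. Divergence

Call a pair $(x,x')$ *matched* if
$$\|q_jx'-\rho_j(q_jx)\|\le\eta_j/\Lambda_j\quad\text{for every }j.$$
For a matched pair, (1) shows that the $j$-th factor in the integrand of $J_k$ is within $2\eta_j$ of $1$ in $L^1(ds)$. All the factors have modulus one. Using also (2), we obtain
$$|J_k-J_{k-1}|\le2\eta_k,\qquad |J_k-1|\le2\kappa,\qquad |b_j+1|\le2\eta_j\ \text{ if }q_jx\in U_j,\tag{8}$$
where $J_0=1$.

*Proof of (b).* Let $E$ be the set of points $z=(x,y)$ such that, for all $j\geq1$,
$$q_jx\in U_j\quad\text{and}\quad q_j\cdot H_{j-1}^{-1}\Phi_{j-1}z\in\Omega_j .$$
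Multiplication by $q_j$ preserves Haar measure, so $E$ has area greater than $1-2\kappa$.

Fix $z\in E$, and let $x_j$ be the first coordinate of $\Phi_jz$. Since $H_{j-1}$ preserves first coordinates, the definition of $\Omega_j$ gives
$$q_jx_j=\rho_j(q_jx_{j-1})\pmod 1.$$
In particular, $q_jM_j(x_j-x_{j-1})=0\pmod1$. Now $q_iM_i$ divides $q_j$ for $i<j$, so $q_jx_{j-1}=q_jx\pmod 1$. Therefore $q_jx_j=\rho_j(q_jx)$ for every $j$. By (6), the first coordinates of $z$ and $\Phi z$ are matched.

We have $\bar\chi(S^nz)=\bar\chi(\Phi^{-1}T^n\Phi z)$. Replacing this by $\bar\chi(T^n\Phi z)$ costs at most $7\kappa$. Replacing $e(y-y')$ by $1$ in $I_k(z,\Phi z)$ also costs at most $7\kappa$. Thus (5), (7) and (8) give
$$|\mathbb A_{N_k}(\chi,\bar\chi)(z)-(-1)^k|\le 7\kappa+7\kappa+\kappa+2\kappa+2\kappa<\varepsilon .$$
The integral of $\mathbb A_{N_k}(\chi,\bar\chi)$ is therefore within $3\varepsilon<1$ of $(-1)^k$.

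*Proof of (c).* Expand $x\in[0,1)$ in the mixed radix system with successive denominators
$$q_1\mid q_1M_1\mid q_2\mid q_2M_2\mid\cdots.$$
The digits are independent and uniformly distributed, and the numbers $\lfloor M_j\{q_jx\}\rfloor$ are among them. For every $j$, apply to this digit the permutation induced by $\rho_j$, and leave the remaining digits unchanged. This defines a measure-preserving involution $\tau$, modulo null sets.

By construction, $\|q_j\tau(x)-\rho_j(q_jx)\|\le q_j/q_{j+1}$. So by (4), the pair $(x,\tau x)$ is matched for a.e. $x$. Put $\Psi(x,y)=(\tau x,y)$, and note that $\chi\circ\Psi=\chi$.

By Borel–Cantelli, a.e. $x$ satisfies $q_jx\in U_j$ for all large $j$. For such $x$, (8) shows that $(-1)^kb_1\cdots b_k$ converges to a number of modulus one, and that $J_k$ converges to a number within $2\kappa$ of $1$. Now (5) and (7), with $z'=\Psi z$, give (c). ∎

## 4. Proof of Theorem 4

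For $\Phi\in\operatorname{Aut}(\mu)$ and $S=\Phi^{-1}T\Phi$, put
$$B_N^\Phi(f,g)=\mathbb A_N(f,g\circ\Phi)=\frac1N\sum_{n<N}(f\circ T^n)(g\circ T^n\circ\Phi).$$
This depends continuously on $\Phi$ in $L^1$, and $\|B_N^\Phi(f,g)\|_1\le\|f\|_2\|g\|_2$.

Fix bounded functions $f_1,f_2,\dots$ dense in $L^2$, and let $c_{ab}(n)=\int f_a\cdot f_b\circ T^n$. For $i\ge1$ and $j\in\mathbb Z$, consider the open set
$$\mathcal G_{ij}=\{\Phi:\ \text{for some }N\ge i,\ \ \|B_N^\Phi(f_a,f_b)-c_{ab}(j)\|_1<1/i\ \text{ for all }a,b\le i\}.$$
We show that it is dense. Let
$$Z=\{n\in\mathbb Z:|c_{ab}(n)-c_{ab}(j)|<1/(2i)\text{ for all }a,b\le i\}.$$
If $A,B$ have positive measure, whirliness applied to $T^jA$ and $B$ gives $n\in Z$ with $\mu(T^nA\cap B)>0$.

It follows that any two sets $A,B$ of equal measure are matched, modulo null sets, by a bijection that is piecewise $T^n$ with $n\in Z$. To see this, enumerate $Z$. At the step for $n$, match every unmatched $x\in A$ for which $T^nx$ is an unmatched point of $B$. The final remainders $A',B'$ have equal measure and satisfy $T^nA'\cap B'=\emptyset$ for all $n\in Z$. So they are null.

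Given $\Theta\in\operatorname{Aut}(\mu)$ and a finite partition, match each atom $D$ with $\Theta D$ in this way. This shows that the automorphisms that are piecewise $T^n$ with $n\in Z$ are dense.

Let $\Phi$ be one of them. A whirly map is ergodic, so on the piece where $\Phi=T^n$, Birkhoff's theorem gives $B_N^\Phi(f_a,f_b)\to c_{ab}(n)$ a.e. By bounded convergence, $\Phi\in\mathcal G_{ij}$.

Thus $\bigcap_{i,j}\mathcal G_{ij}$ is residual. For $\Phi$ in this set, the asserted convergence holds for the functions $f_a$, and it extends to $L^2$ by the norm bound.

For nonconstant real $f$, ergodicity gives $\int f\cdot f\circ T<\int f^2$. Use $j=0$ and $j=1$, and pass to a.e. convergent subsequences. This proves the last assertion. ∎

We shall verify whirliness as follows. Write $Uf=f\circ T$.

**Lemma 8.** *Suppose $T$ is ergodic and the weak operator closure of $\{U^n:n\in\mathbb Z\}$ contains $(1-t)I+tU$ for every $t\in(0,1)$. Then $T$ is whirly.*

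*Proof.* Given $A,B$ of positive measure, choose $j\ge1$ with $\mu(A\cap T^{-j}B)>0$. The weak closure is a semigroup, so it contains $P=((1-t)I+tU)^j$. We have
$$\langle P1_B,1_A\rangle\ge t^j\mu(A\cap T^{-j}B)>0,\qquad \langle P1_D,1_D\rangle\ge(1-t)^j\mu(D)\quad\text{for every }D.$$
Take $t$ small, and then take $U^n$ weakly close to $P$. The second inequality, for finitely many sets $D$, places $T^n$ in any prescribed neighbourhood of the identity. The first gives $\mu(T^nA\cap B)>0$. ∎

## 5. Proof of Theorem 2(ii)

The subshift is a variant of the weakly mixing example of Creutz and Pavlov [CP1]. Put $a_k=k+1$ and $h_k=|v_k|$, so that $v_{k+1}=v_k^{a_k}u_k$ and $u_{k+1}=v_k^{2a_k+2}u_k$. Induction gives
$$|u_k|=2h_k-(-1)^k,\qquad h_{k+1}=(a_k+2)h_k-(-1)^k.\tag{9}$$
Let $\xi$ be the one-sided limit of the words $v_k$. Let $X$ consist of the two-sided sequences all of whose words occur in $\xi$. For each $k$, the recursion decomposes $\xi$ into blocks $v_k$ and $u_k$, with at least $a_k$ blocks $v_k$ between successive blocks $u_k$.

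**Strict ergodicity.** The word $v_k$ occurs in both $v_{k+1}$ and $u_{k+1}$, so $X$ is minimal. The blocks $u_k$ occupy a proportion $O(1/k)$ of every sufficiently long segment of $\xi$. Hence the frequency of a word $w$ in every sufficiently long segment is within $O(1/k+|w|/h_k)$ of its frequency in $v_k$. So there is a unique invariant probability measure $\mu$.

**Weak limits.** Fix $t\in(0,1)$ and functions $F,G$ depending only on the coordinates in $[-K,K]$. Let $k$ be large and even. Write $a=a_k$, $h=h_k$ and $j=\lfloor ta\rfloor$. We compute $\int F\cdot G\circ T^{jh}\,d\mu$ by averaging along $\xi$.

Starting from any block $v_{k+1}$, the sequence $\xi$ reads $v_k^au_kv_k^a$. Consider a position in the copy of $v_k$ numbered $\ell$ in this block, where $0\le\ell<a$, at an offset $r$ with $K<r<h-K-2$. Such positions make up a proportion $1-o(1)$ of all positions as $k\to\infty$, and all pairs $(\ell,r)$ are equally frequent. Shift the position by $jh$.

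* If $\ell+j<a$, it lands at offset $r$ in a copy of $v_k$.
* If $\ell+j\ge a+2$, it lands at offset $r+1$ in a copy of $v_k$, because $|u_k|=2h-1$.

These cases cover $a-j$ and $j-2$ values of $\ell$, respectively. Averaging over $r$ and using unique ergodicity, we get
$$\int F\cdot G\circ T^{jh}\,d\mu\ \longrightarrow\ (1-t)\int FG\,d\mu+t\int F\cdot G\circ T\,d\mu .$$
So $(1-t)I+tU$ is a weak limit of powers of $U$.

This is impossible for a periodic orbit of period greater than one. Both letters occur in $X$, so $X$ is infinite and $\mu$ is nonatomic. Lemma 8 and Theorem 4 now give the divergence statement.

**Complexity.** Given a large $n$, choose $k$ with $h_{k+1}/2\le n<h_{k+2}/2$. Put
$$H=h_{k+1},\qquad H'=|u_{k+1}|=2H\pm1,\qquad m=n+|u_k|-1.$$
By (9), $h_k=o(n)$, $m=n+o(n)$ and $m\le a_{k+1}H$.

Call the initial positions of the blocks $u_k$ in $\xi$ *markers*. Each block of level $k+1$ ends with its only block $u_k$. Hence the gaps between successive markers have length $H$ or $H'$, and two long gaps are separated by at least $a_{k+1}$ short ones.

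Every word of length $n$ has an occurrence $[i,i+n)$ far from the origin. The blocks $u_k$ meeting it are those whose markers lie in $W=(i-|u_k|,i+n)$, an interval of $m$ integers. If $W$ contains no marker, the word occurs in $v_kv_k\cdots$, and there are at most $h_k$ such words. Otherwise the pattern of markers in $W$ determines the word.

Since $m\le a_{k+1}H$, the interval $W$ meets the interior of at most one long gap. Put $b=\min(m,H)$ and $b'=\min(m,H')$. A nonempty pattern is of one of three types.

* It is the trace of a two-sided progression of step $H$. There are at most $b$ of these.
* It contains both ends of a long gap. There are at most $m-b'$ of these.
* It begins or ends with exactly $\ell$ unmarked positions, where $b\le\ell<b'$, and otherwise follows a progression of step $H$. There are at most $2(b'-b)$ of these.

Therefore
$$p(n)\le h_k+m+(b'-b).$$
If $m\le H$, then $b'=b$. Otherwise $b=H\ge(b'-1)/2$, so $b'-b\le(m+1)/2$. Hence $\limsup p(n)/n\le3/2$. Equality follows from Theorem 2(i) and the divergence already proved.

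For $n=\lceil h_{k+1}/2\rceil$ with $k$ large, we have $m\le H$, so $p(n)\le n+o(n)$. Since $p(n)>n$ for every infinite subshift, $\liminf p(n)/n=1$. ∎

## 6. Proof of Theorem 3

We keep the skew product form of [HSY], but place a geodesic flow in the fibres and conjugate by a horocycle map. Conjugation by homoclinic elements also appears in [R2].

Let $Y=\Gamma\backslash SL_2(\mathbb R)$ be a compact quotient by a lattice, with its Haar probability measure. Put
$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad u=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Fix an irrational $\alpha$ with $\liminf q^{-1}\log\|q\alpha\|=-\infty$. For a function $\varphi$ to be constructed, define
$$T(x,p)=(x+\alpha,\,p\,a_{\varphi(x)}),\qquad\Phi(x,p)=(x,pu).$$
Write $\varphi_n(x)=\sum_{i<n}\varphi(x+i\alpha)$.

**Lemma 9.** *There are a real-analytic $\varphi:\mathbb T\to\mathbb R$ of mean zero and times $N_k\to\infty$ with the following property. If $x\in\mathbb T$ and $n,n'\in\{0,\dots,N_k-1\}$ are independent and uniform, then*
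$$(-1)^k\varphi_n(x)\to+\infty\quad\text{and}\quad|\varphi_n(x)-\varphi_{n'}(x)|\to\infty\quad\text{in probability.}$$

*Proof.* Set $P_2=0$ and $N_2=2$. For $k\ge3$, choose a real trigonometric polynomial $\psi_k$ with
$$\psi_k'\ge 2k^2\,(k+2\|P_{k-1}\|_\infty)\quad\text{on }[0,1-1/k].$$
For a nonzero integer $q$ whose sign is chosen so that $q\alpha=\delta\pmod1$ with $\delta=\|q\alpha\|$, put
$$P_k(x)=P_{k-1}(x)+(-1)^k\psi_k(qx),\qquad N_k=\lfloor1/(k\delta)\rfloor,$$
$$\Delta_k(x)=(-1)^k\big(\psi_k(qx+\delta)-\psi_k(qx)\big).$$
By the hypothesis on $\alpha$, we can choose $q$ so that $N_k>N_{k-1}$ and $|\Delta_k|\le2^{-k}/N_{k-1}$ on the strip $|\operatorname{Im}x|\le k$. Then $\varphi=\sum_k\Delta_k$ is entire and has mean zero.

Consider stage $k$, with its $q$ and $\delta$. Suppose that $\{qx\}\le1-2/k$, that $0\le n'<n<N_k$, and that $n-n'\ge N_k/k$. Then $n\delta\le1/k$ and $(n-n')\delta\ge1/(2k^2)$. Hence
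$$(-1)^k\big(P_k(x+n\alpha)-P_k(x+n'\alpha)\big)\ge k.$$
The terms $\Delta_j$ with $j>k$ contribute at most $1$ in absolute value to $\varphi_n-\varphi_{n'}$. So $(-1)^k(\varphi_n(x)-\varphi_{n'}(x))\ge k-1$.

Taking $n'=0$ gives the first assertion. Ordering $n$ and $n'$ gives the second. In both cases the excluded events have probability $O(1/k)$. ∎

We use Mozes's theorem [M] that the action of $SL_2(\mathbb R)$ on $Y$ is mixing of all orders. That is, for $F_1,\dots,F_r\in C(Y)$,
$$\int\prod_i F_i(pg_i)\,dp\to\prod_i\int F_i\quad\text{whenever } g_i^{-1}g_j\to\infty\text{ for all }i\ne j.$$

Given real $f,g\in C(Y)$, let $h_t(p)=f(pa_t)g(pua_t)$. Then
$$\mathbb A_N(f,g\circ\Phi)(x,p)=\frac1N\sum_{n<N}h_{\varphi_n(x)}(p).$$
Put $c_+=\int fg$ and $c_-=\int f\int g$. We claim that
$$\int_Y(h_t-c_\pm)(h_{t'}-c_\pm)\to0\quad\text{as }t,t'\to\pm\infty\text{ and }|t-t'|\to\infty.\tag{10}$$

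The matrix $a_{-t}ua_t$ is unipotent, with upper right entry $e^{-2t}$. As $t\to+\infty$, it follows that $h_t(p)-(fg)(pa_t)\to0$ uniformly in $p$. Ordinary mixing then gives (10) with the plus sign.

For the minus sign, the quotients $g_i^{-1}g_j$ of distinct elements among $a_t,\ ua_t,\ a_{t'},\ ua_{t'}$ all tend to infinity. So (10) follows from mixing of orders two and four.

Expand the squared $L^2$ norm of $\mathbb A_{N_k}(f,g\circ\Phi)-c_\pm$, using $c_+$ for even $k$ and $c_-$ for odd $k$. By Lemma 9 and (10), it tends to zero. This gives the two stated limits.

The same expansion, with ordinary mixing, shows that the ergodic averages of $e(lx)f(p)$ along $N_k$ tend to zero whenever $l\in\mathbb Z$ and $\int f=0$. Since the rotation by $\alpha$ is ergodic, $T$ is ergodic.

Both $\varphi$ and $\varphi'$ have mean zero, so $\varphi_n$ and $\varphi_n'$ are uniformly $o(n)$. Thus $\|DT^n\|_\infty=e^{o(n)}$, and $T$ has zero topological entropy. Its conjugate $S$ has the same properties.

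Finally, each map $T^{-n}\Phi T^n$ fixes $x$ and multiplies $p$ on the right by an upper unipotent matrix depending on $x$. These maps commute with one another. They generate a normal subgroup of $\langle T,\Phi\rangle$ with cyclic quotient, so this group is metabelian. ∎
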